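\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Resistance Sparsifiers of Regular Expanders\\ by Independent Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinitz, Krauthgamer and Wagner (2015) proved that dense regular expanders have
$(1+\eps)$-resistance sparsifiers with $\tilde O(n/\eps)$ edges. We give a short
elementary proof. Keep each edge independently, and give a surviving edge $uv$ the
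weight $1-\delta_u-\delta_v$, where $\delta_u$ is the relative error in the sampled
degree of $u$. This cancels the degree errors to first order, and the analysis needs
only the scalar Chernoff bound and Cheeger's inequality. The construction takes linear
time, yields $O(\eps^{-1}n\log n)$ edges, and does not require density. We also give a
separate short proof of their structural theorem, that a dense regular expander
contains a sparse regular expander.
\end{abstract}

\section{Introduction}

A sparsifier replaces a graph by a reweighted subgraph that has few edges and nearly
the same value of some quantities of interest. For a \emph{resistance sparsifier},
these are the effective resistances between all pairs of nodes. Spectral sparsifiers
achieve accuracy $1+\eps$ with $O(n/\eps^2)$ edges~\cite{BSS12}. Dinitz, Krauthgamer
and Wagner~\cite{DKW15} conjectured that $\tilde O(n/\eps)$ edges are enough for
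resistances, and their main theorem establishes this for dense regular expanders. The
full conjecture was later proved by Chu et al.~\cite{CGPSSW18}.

On an expander, the resistance between $u$ and $v$ is close to the sum of the
reciprocals of their degrees~\cite{vLRH14}. A sparsifier should therefore retain
expansion and reproduce the degrees accurately. Independent sampling at expected
degree $k$ retains expansion, but it perturbs the degrees by a relative error of about
$1/\sqrt k$, which with uniform weights forces $k$ to be about $1/\eps^2$ or more.
Earlier constructions avoid this loss by correlating the choices of edges, or by
solving a global problem to repair the degrees.

\begin{question}\label{q:local}
Can the degrees of an independent sample be repaired by a local rule?
\end{question}

We show that they can, to relative error $O(\log n/k)$, with a weight that depends only
on the degrees of the two endpoints. The main theorem of~\cite{DKW15} then follows
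quickly.

\subsection{Results and Techniques}

Graphs are simple and undirected, and have unit weights unless weights are specified.
The Laplacian of a graph with weights $w>0$ is
$L=\sum_{uv\in E}w_{uv}(e_u-e_v)(e_u-e_v)^T$. Its diagonal entries are the
\emph{weighted degrees}, and $L^+$ denotes its pseudoinverse.

\begin{definition}[Resistance Sparsifier]
The \emph{effective resistance} in a connected graph $G$ is
$R_G(u,v)=(e_u-e_v)^TL^+(e_u-e_v)$. A reweighted spanning subgraph $H$ is a
\emph{$(1+\eps)$-resistance sparsifier} of $G$ if
$(1-\eps)R_H(u,v)\le R_G(u,v)\le(1+\eps)R_H(u,v)$ for all nodes $u,v$.
\end{definition}

\begin{definition}[Edge Expansion]
For a graph $G$ on $n$ nodes, $\phi(G)$ is the minimum of $w(S,\bar S)/|S|$ over node
sets $S$ with $0<|S|\le n/2$. Here $w(S,\bar S)$ is the weight of the edges leaving $S$.
\end{definition}

\begin{theorem}\label{thm:resistance}
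Let $0<\gamma\le1$, $0<\eps<1$ and $n\ge9$. Every $D$-regular graph $G$ on $n$ nodes
with $\phi(G)\ge\gamma D$ has a $(1+\eps)$-resistance sparsifier with
$O(\gamma^{-2}\eps^{-1}n\log n)$ edges. Given $G$, $\gamma$ and $\eps$, a linear-time
randomized algorithm finds one with probability at least $1-8/n$.
\end{theorem}

The main theorem of~\cite{DKW15} fixes $\beta,\gamma>0$, takes $n$ large, and assumes in
addition that $D\ge\beta n$ and $\eps>n^{-0.99}$. Its bound is
$\eps^{-1}n(\log n)^{O(1/\beta\gamma^2)}$ edges, in randomized polynomial time. Since
necessarily $\beta,\gamma\le1$, Theorem~\ref{thm:resistance} implies it.

The idea is visible in one line. Suppose the sample gives node $u$ the neighborhood
$N(u)$, of size $k(1+\delta_u)$. If each sampled edge $uv$ has weight
$1-\delta_u-\delta_v$, then the weighted degree of $u$ is
\begin{equation}\label{eq:key}
 \sum_{v\in N(u)}(1-\delta_u-\delta_v)
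 \;=\;k-k\delta_u^2-\sum_{v\in N(u)}\delta_v .
\end{equation}
The original error $k\delta_u$, of order $\sqrt k$, has disappeared. The term
$k\delta_u^2$ is typically of constant size, and so is the last sum, because it has
about $k$ nearly independent terms of order $1/\sqrt k$. Section~\ref{sec:sample} makes
this precise, and Section~\ref{sec:resistance} converts degrees into resistances. These
two sections are the whole proof of Theorem~\ref{thm:resistance}.

The proof in~\cite{DKW15} goes through an \emph{exactly} regular expanding subgraph. We
do not need one, but its existence is the main structural result of that paper, so
Section~\ref{sec:exact} proves it too.

\begin{theorem}\label{thm:regular}
Fix $\gamma>0$ and let $n$ be large enough. Every $D$-regular graph $G$ on $n$ nodes
with $D\ge(\ln n)^3$ and $\phi(G)\ge\gamma D$ has a spanning subgraph $H$ with weights
in $\{1,2\}$, all weighted degrees equal to some $d=O(\gamma^{-2}\log n)$, and
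$\phi(H)\ge\frac12$. It can be found in randomized polynomial time.
\end{theorem}

The version in~\cite{DKW15} assumes $D\ge\beta n$, and obtains
$d=(\log n)^{O(1/\beta\gamma^2)}$ and $\phi(H)\ge\frac13$. We do not treat their further
variant, in which $H$ is unweighted and $G$ has stronger expansion.

\subsection{Related Work}

\paragraph{Earlier proofs.}
The argument of~\cite{DKW15} decomposes the double cover of $G$ into perfect matchings,
extends the cut-matching game of Khandekar, Rao and Vazirani~\cite{KRV09} to ``weaves'',
and embeds weaves into $G$ by a layered induction. It then invokes the resistance
estimate of von Luxburg, Radl and Hein~\cite{vLRH14}, after extending it to bipartite
graphs. Later constructions cover general graphs, which ours does not. They rest on short
cycle decompositions~\cite{CGPSSW18}, repeated random reweighting with electrical
routing~\cite{JSSTZ24}, or a matrix discrepancy walk~\cite{LWZ24}.

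For regular expanders, the shortest proof we can assemble from existing tools splits the
adjacency matrix into permutation matrices, samples them, applies the matrix Chernoff
bound~\cite{Tro12}, controls repeated samples, and ends with a resistance estimate.
(Li and Vaughn~\cite{LV26} similarly select matchings to sparsify expanders spectrally.)
Our proof of Theorem~\ref{thm:resistance} needs neither the decomposition nor matrix
concentration, and it proves the resistance estimate directly.

\paragraph{Sources of the ideas.}
Sampling first and repairing degrees afterwards is an established strategy. The sketches
of Andoni et al.~\cite{ACKQWZ16} and of Jambulapati and Sidford~\cite{JS18} store the true
degrees next to the sample, so they are not graphs. For Eulerian graphs, Cohen et
al.~\cite{CKPPRSV17} add patching edges that may lie outside $G$, while Jambulapati et
al.~\cite{JSSTZ24} and Peng, Sachdeva, Zhang and Zhao~\cite{PSZZ26} route the imbalance by
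electrical flows. Our weight is the linearization of $1/((1+\delta_u)(1+\delta_v))$, a
normalization familiar from matrix scaling and from diffusion maps~\cite{CL06}. We are not
aware of an earlier use of~\eqref{eq:key} for resistance sparsification.

The other ingredients are adaptations of known ones. The union bound over cuts is
standard~\cite{Kar99}. Lemma~\ref{lem:resistance} is a variant of the estimate
of~\cite{vLRH14}. Section~\ref{sec:exact} analyzes the sampling algorithm of~\cite{DKW15}
with the random-walk potential of~\cite{KRV09}, and shows that the game can be dropped.

\section{Sparse Nearly Regular Expanding Subgraphs}\label{sec:sample}

\paragraph{Notation and tools.}
Write $\ell=\ln n$, so that $\ell\ge2$. We use two textbook facts. The first
is~\cite[Theorem~1.1]{DP09} applied to $X/2$. The second is a form of Cheeger's inequality
(see~\cite{Moh89}), whose usual proof is recalled in Appendix~\ref{app:cheeger}.

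\begin{fact}[Chernoff]\label{fact:chernoff}
If $X$ is a sum of independent random variables with values in $[0,2]$, and
$0<a\le\mu=\E X$, then $\Pr[\,|X-\mu|>a\,]\le2e^{-a^2/(6\mu)}$.
\end{fact}

\begin{fact}[Cheeger]\label{fact:cheeger}
If a weighted graph has expansion $\phi$ and weighted degrees at most $\Delta$, then
$x^TLx\ge\frac{\phi^2}{2\Delta}\norm x^2$ for all $x\perp\one$.
\end{fact}

\paragraph{The construction.}
Let $G$ be as in Theorem~\ref{thm:resistance}, and let $200\ell/\gamma\le k\le D$. Keep
each edge of $G$ independently with probability $p=k/D$. Let $N(u)$ be the set of
neighbors of $u$ in the sample, and put $d_u=|N(u)|$ and $\delta_u=d_u/k-1$. The graph $H$
consists of the sampled edges, with weights
\[ w_{uv}=1-\delta_u-\delta_v . \]

\begin{lemma}\label{lem:sample}
With probability at least $1-8/n$, the graph $H$ has at most $kn$ edges, its weights lie in
$[\frac12,\frac32]$, its weighted degrees lie within $18\ell$ of $k$, and
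$\phi(H)\ge\gamma k/4$.
\end{lemma}

\begin{proof}
We apply Fact~\ref{fact:chernoff} three times.

\emph{Degrees.} The degree $d_u$ has mean $k$. Taking $a=\sqrt{12k\ell}\le k/4$ shows that,
except with probability $2n^{-2}$,
\begin{equation}\label{eq:degree}
 k\delta_u^2\le12\ell,\qquad\text{and hence}\qquad|\delta_u|\le\tfrac14 .
\end{equation}

\emph{Neighborhoods.} Fix $u$, and condition on any outcome of the edges at $u$ that
satisfies~\eqref{eq:degree}. Let $X=\sum_{v\in N(u)}(d_v-1)$. Each edge $e$ not incident to
$u$ contributes $|e\cap N(u)|\le2$ to $X$ if it is kept, and these choices are still
independent. The mean is $\mu=d_u(D-1)p=d_u(k-p)$, which lies in
$[\frac12k^2,\frac54k^2]$. So $|X-\mu|\le4k\sqrt\ell$ except with probability $2n^{-2}$.
Since $k\sum_{v\in N(u)}\delta_v=X-\mu+d_u(1-p)$, this gives
\begin{equation}\label{eq:nbhd}
 \Bigl|\sum_{v\in N(u)}\delta_v\Bigr|\le4\sqrt\ell+\tfrac54\le6\ell .
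\end{equation}

\emph{Cuts.} If $|S|=s\le n/2$, the number of sampled edges leaving $S$ has mean at least
$\gamma ks$. It is therefore at least $\gamma ks/2$, except with probability
$2e^{-\gamma ks/24}\le2n^{-2s}$.

By a union bound, all these estimates hold except with probability
$4/n+\sum_{s\ge1}n^s\cdot2n^{-2s}\le8/n$. Then~\eqref{eq:degree} bounds the number of edges
and the weights. As the weights are at least $\frac12$, the cut estimate gives
$\phi(H)\ge\gamma k/4$. Finally, substituting~\eqref{eq:degree} and~\eqref{eq:nbhd}
into~\eqref{eq:key} bounds the weighted degrees.
\end{proof}

\section{Resistance Sparsification}\label{sec:resistance}

The next lemma will be applied to both $G$ and $H$. It holds whether or not the graph is
bipartite.

\begin{lemma}\label{lem:resistance}
Let $k>0$, $0\le\eta\le k$ and $0<\alpha\le1$. Suppose a graph has weights at most $2$,
weighted degrees within $\eta$ of $k$, and expansion at least $\alpha k$. Then for all
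$u\ne v$,
\[ \Bigl|\frac k2R(u,v)-1\Bigr|\le\frac{9(\eta+4)}{\alpha^2k}. \]
\end{lemma}

\begin{proof}
Put $b=e_u-e_v$, $B=kI-L$ and $y=Bb$. The graph is connected, and $b,y\perp\one$. Using
$kb=Lb+y$ and then $b^TLb=2k-b^Ty$, we get
\[
 k^2R(u,v)=(Lb+y)^TL^+(Lb+y)=b^TLb+2b^Ty+y^TL^+y=2k+b^Ty+y^TL^+y .
\]
The off-diagonal entries of $B$ are the edge weights, and its diagonal entries are at most
$\eta$ in absolute value. Hence $|b^Ty|\le2\eta+4$. Also, each column of $B$ has squared norm
at most $\eta^2+2(k+\eta)\le k(\eta+4)$, so $\norm y^2\le4k(\eta+4)$. By
Fact~\ref{fact:cheeger} with $\Delta=2k$, the nonzero eigenvalues of $L$ are at least
$\alpha^2k/4$, and thus $0\le y^TL^+y\le16(\eta+4)/\alpha^2$. Altogether
$|k^2R(u,v)-2k|\le18(\eta+4)/\alpha^2$. Divide by $2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resistance}]
Let $k=\lceil10^4\ell/(\gamma^2\eps)\rceil$. If $D\le k$, output $G$ itself. Otherwise
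construct $H$, and output the graph $H'$ obtained by multiplying its weights by $D/k$. This
takes linear time.

Suppose the conclusion of Lemma~\ref{lem:sample} holds, so that $H'$ has at most $kn$ edges.
Apply Lemma~\ref{lem:resistance} to $H$ with $\eta=18\ell$ and $\alpha=\gamma/4$, and to $G$
with $D$ in place of $k$, $\eta=0$ and $\alpha=\gamma$. Since $DR_{H'}=kR_H$, for all $u\neq v$
we obtain
\[
 \Bigl|\frac D2R_{H'}(u,v)-1\Bigr|\le\frac{2880\,\ell}{\gamma^2k}\le\frac\eps3,
 \qquad
 \Bigl|\frac D2R_G(u,v)-1\Bigr|\le\frac{36}{\gamma^2D}\le\frac\eps3 .
\]
So $R_G(u,v)/R_{H'}(u,v)$ lies between $\frac{1-\eps/3}{1+\eps/3}\ge1-\eps$ and
$\frac{1+\eps/3}{1-\eps/3}\le1+\eps$.
\end{proof}

\section{Exactly Regular Expanding Subgraphs}\label{sec:exact}

This section is not needed for Theorem~\ref{thm:resistance}. We use K\H{o}nig's theorem: a
square $0/1$ matrix whose row and column sums all equal $D$ is a sum of $D$ permutation
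matrices, which can be found by repeated bipartite matching.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Decompose the adjacency matrix $A$ of $G$ in this way. Let $t=\lceil8\ell/\gamma^2\rceil$, and
draw $P_1,\dots,P_t$ independently and uniformly from the $D$ summands. Let $H$ have weighted
adjacency matrix $\sum_i(P_i+P_i^T)$, so that its weighted degrees equal $d=2t$. Except with
probability $t^2/D=o(1)$, the draws are distinct. In that case $\sum_iP_i\le A$ entrywise, and
$H$ is a subgraph of $G$ with weights in $\{1,2\}$.

The matrices $M_i=(I+P_i)/2$ are doubly stochastic, so they preserve $\one^\perp$. For fixed
$x\perp\one$, the identity $\E P_i=A/D$ and Fact~\ref{fact:cheeger} give
\[
 \E\norm{M_ix}^2=\norm x^2-\frac{x^TL_Gx}{2D}\le\Bigl(1-\frac{\gamma^2}4\Bigr)\norm x^2 .
\]
Put $Q=M_t\cdots M_1$ and $J=\one\one^T/n$, so that $Q-J=Q(I-J)$. Applying the last inequality
$t$ times to each column of $I-J$ yields
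$\E\norm{Q-J}_F^2\le ne^{-\gamma^2t/4}\le1/n$. By Markov's inequality, $\norm{Q-J}_F\le\frac14$
except with probability $16/n$. Assume that this holds.

Let $|S|\le n/2$. Place one unit of mass on each node of $S$, and apply $M_1,\dots,M_t$ in turn.
The mass that ends outside $S$ is
\[ |S|-\one_S^TQ\one_S\ \ge\ |S|-\frac{|S|^2}n-\frac{|S|}4\ \ge\ \frac{|S|}4 . \]
By double stochasticity no node ever holds more than one unit, so step $i$ moves at most
$\frac12\one_{\bar S}^TP_i\one_S$ units out of $S$. These bounds sum to at most
$\frac12w_H(S,\bar S)$. Hence $w_H(S,\bar S)\ge|S|/2$.
\end{proof}

\appendix
\section{Appendix: Proof of Fact~\ref{fact:cheeger}}\label{app:cheeger}

Given a nonzero $x\perp\one$, let $z=x-c\one$, where $c$ is a median of the entries of $x$.
Then $z^TLz=x^TLx$ and $\norm z\ge\norm x$. Put $f_v=z_v|z_v|$. For each $\tau>0$, the sets
$\{f>\tau\}$ and $\{f<-\tau\}$ have at most $n/2$ nodes each. Applying the definition of $\phi$
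to them and integrating over $\tau$ gives the first inequality in
\[
 \phi\norm z^2\le\sum_{uv\in E}w_{uv}|f_u-f_v|
 \le\sum_{uv\in E}w_{uv}|z_u-z_v|\,(|z_u|+|z_v|)
 \le\sqrt{z^TLz}\,\sqrt{2\Delta}\,\norm z ,
\]
and the last is Cauchy--Schwarz. Therefore
$x^TLx\ge\frac{\phi^2}{2\Delta}\norm z^2\ge\frac{\phi^2}{2\Delta}\norm x^2$. \qed

\end{document}
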